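# Spin and Chiral Criticality of the Square Lattice Frustrated XY Model: a Conformal Transfer Matrix Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine whether the spins and the chiralities of the fully frustrated XY model on the square lattice can become critical together. On a strip of odd width, which carries a chiral domain wall, the free energy has period $\pi$ in a boundary twist. From this identity and conformal invariance we prove that a continuous transition at which the spins are critical has central charge $c\ge2$. This excludes the transfer matrix value $c=1.61(3)$, and also coinciding Ising and Kosterlitz-Thouless transitions, for all couplings that respect the symmetry of the model. We further show that a single transition cannot obey ordinary one-parameter finite-size scaling, whatever its central charge. No numerical input is used.

## I. Introduction

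A Josephson junction array with half a flux quantum per plaquette is described by the fully frustrated XY model [1,2]. Its ground states break a continuous $U(1)$ symmetry and a discrete $Z_2$ symmetry, whose order parameter is the staggered chirality of the plaquettes. On heating, the two kinds of order might disappear at different temperatures, or together in a single transition with exponents of its own.

On the square lattice we write the reduced Hamiltonian as

$$
\frac{H}{k_BT}=-K\sum_{x,y}\Big[\cos(\theta_{x,y}-\theta_{x+1,y})+(-1)^x\cos(\theta_{x,y}-\theta_{x,y+1})\Big]. \tag{1}
$$

Granato and Nightingale [3] computed the chiral domain wall free energy of this model on strips of widths up to 14. They obtained chiral exponents $\nu=0.80(5)$ and $\eta=0.38(2)$ and a central charge $c=1.61(3)$, close to an earlier estimate of $c$ [4]. They read these results as support for a single, nonuniversal transition, as proposed for the XY-Ising model [5]. Later field-theoretical work also pointed to a new fixed point [6]. Another candidate is the superposition of Ising and Kosterlitz-Thouless behavior, with $c=3/2$ and emergent supersymmetry [7,8].

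Larger simulations favor two transitions [9–11]. Hasenbusch, Pelissetto and Vicari [10] found an Ising transition about 1.6% above a Kosterlitz-Thouless transition. They traced $\nu\approx0.8$ to a crossover, and conjectured that a multicritical point controls it.

The analytical evidence is weaker. Korshunov [12] argued against a single continuous transition by reducing the model, at large distances, to the XY-Ising model and then using the fractal geometry of Ising clusters. The related argument of Ref. [10] concerns the XY-Ising model and assumes that its critical clusters are fractal. Yuan [13] proved an inequality between the two transition temperatures of a ferromagnetic $U(1)\times Z_2$ model, but it does not apply to Eq. (1). To our knowledge, no exact restriction has been placed on the conformal theories that could describe a single transition of Eq. (1).

We derive two such restrictions. They rest on conformal invariance and on finite-size scaling, stated as Assumptions A and B below. These are the standard hypotheses by which $c$, $\eta$ and $\nu$ are extracted from transfer matrix data, and we do not prove them from the lattice model.

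**Result I.** *Under Assumption A, if the spins are critical then $c\ge2$.*

**Result II.** *Under Assumptions A and B, if any operator with nonzero $U(1)$ charge is critical, then the critical point cannot separate the chirally ordered phase from a disordered phase with a single diverging length. This holds for every value of $c$.*

Result I is of the Lieb-Schultz-Mattis type [14]. Constraints of this type from magnetic translations are known for quantum systems [15]. The classification of minimal models has been used to prove $c\ge1$ at transitions between symmetry-protected phases [16], and other bounds on $c$ follow from anomalies of finite groups [17]. The new steps here are to identify such a constraint in the chiral domain wall sector of Eq. (1), and to show that it survives removal of the spin-wave field.

## II. Twisted Transfer Matrix

Place the model on a torus with period vectors $\omega_1,\omega_2$. Their horizontal components are taken to be even, so that the couplings are periodic, and their vertical components are denoted by $y_1,y_2$. Let $Z(\alpha_1,\alpha_2)$ be the partition function with the twisted boundary conditions $\theta_{\mathbf r+\omega_k}=\theta_{\mathbf r}+\alpha_k$.

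Consider the change of variables

$$
\theta'_{x,y}=\theta_{x+1,y}+\pi y .
$$

The shift by one column reverses the sign of every vertical bond, and the term $\pi y$ reverses it again. Horizontal bonds are unaffected. The new variables therefore have the Hamiltonian (1), with twists $\alpha_k+\pi y_k$. Hence, at every temperature and on every such torus,

$$
Z(\alpha_1,\alpha_2)=Z(\alpha_1+\pi y_1,\ \alpha_2+\pi y_2). \tag{2}
$$

For $\omega_1=(0,L)$ and $\omega_2=(N,s)$ we have

$$
Z=\mathrm{Tr}\big[\,T^{N/2}P^{s}e^{i\alpha_2Q}\,\big].
$$

Here $T$ adds two columns to a strip of width $L$ with twist $\alpha_1$, $P$ is the unit translation around the strip, and the integer charge $Q$ generates global spin rotations.

An odd width is incompatible with the checkerboard of chiralities, and this is how a domain wall was introduced in Ref. [3]. Equation (2) shows that the free energy of an odd strip has period $\pi$ in the twist. It is the exact counterpart of the observation that moving a straight wall by one lattice spacing changes the phase behind it by $\pi$ [12].

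We now state what is meant by a conformally invariant critical point [18].

**Assumption A.** At $K=K_c$ the scaling limit is a unitary conformal field theory with a discrete spectrum, a unique vacuum and central charge $c$. The lattice $U(1)$ current tends to the Noether current of $Q$. The unit vertical translation tends to an internal symmetry $t$, with $t^2=1$, that commutes with the current and the stress tensor. Let a torus grow at fixed shape $\tau=\omega_2/\omega_1$, in complex notation, and at fixed parities $a=y_1\bmod2$ and $b=y_2\bmod2$. Then $Z$, with the bulk free energy removed, tends to

$$
Z_{ab}(\tau;\alpha_1,\alpha_2)=\mathrm{Tr}_{\mathcal H_a(\alpha_1)}\Big[t^{\,b}e^{i\alpha_2Q}\,q^{L_0-c/24}\,\bar q^{\,\bar L_0-c/24}\Big],\qquad q=e^{2\pi i\tau}. \tag{3}
$$

The space $\mathcal H_0(0)$ consists of the local operators, and $\mathcal H_1$ is the domain wall sector. Unitarity is expected because Eq. (1) is reflection positive about every line of sites. A unique vacuum expresses the absence of long-range order at a continuous transition. We say that *the spins are critical* if $\mathcal H_0(0)$ contains a state with $Q=1$, so that the gap in that sector closes as $1/L$.

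Let $\bar Z_{ab}(\tau)$ be the average of Eq. (3) over both twists. The averaged lattice partition function does not depend on which pair of periods is used to describe a given torus. Replacing $(\omega_1,\omega_2)$ by $(\omega_2,-\omega_1)$ or by $(\omega_1,\omega_1+\omega_2)$ therefore gives

$$
\bar Z_{ab}(-1/\tau)=\bar Z_{ba}(\tau),\qquad \bar Z_{ab}(\tau+1)=\bar Z_{a,a+b}(\tau), \tag{4}
$$

with indices modulo 2.

## III. Chiral Domain Wall Sector

Suppose that some charged operator is critical. The Noether current is then nonzero, and we can use the standard structure of a $U(1)$ current algebra [19].

The current splits into holomorphic and antiholomorphic parts $J$ and $\bar J$, which have equal normalization by reflection symmetry. The sum of their zero modes is $Q$. Their difference defines a second conserved quantity $W$, the vorticity, which need not be an integer.

Each $\mathcal H_a(0)$ is a direct sum, over pairs $(Q,W)$, of a free boson Fock space times a *residual* space. The residual spaces carry unitary Virasoro representations of central charge

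$$
c'=c-1 .
$$

The lowest boson state has conformal weights

$$
h,\ \bar h=\frac12\left(\frac{Q}{\sqrt{4\pi\kappa}}\pm\sqrt{\pi\kappa}\,W\right)^2, \tag{5}
$$

where $\kappa>0$ is the spin-wave stiffness in units of $k_BT$. A twist $\alpha$ replaces $W$ by $W+\alpha/2\pi$ in Eq. (5) and leaves the residual spaces unchanged.

The average over $\alpha_2$ selects $Q=0$. For $(a,b)=(0,0)$, $(0,1)$ and $(1,0)$ we obtain

$$
\int_0^{2\pi}\frac{d\alpha_2}{2\pi}\,Z_{ab}=\frac1{|\eta_D(\tau)|^2}\sum_W e^{-2\pi^2\kappa\tau_2(W+\alpha_1/2\pi)^2}\,R^W_{ab}(\tau). \tag{6}
$$

Here $\tau_2=\mathrm{Im}\,\tau$, $\eta_D$ is the Dedekind function, and $R^W_{ab}$ is the trace of $t^b q^{L'_0-c'/24}\bar q^{\,\bar L'_0-c'/24}$ over the residual space with charges $(0,W)$.

Apart from a Gaussian prefactor, Eq. (6) is a two-sided Laplace transform in $\alpha_1$, so it determines the coefficients $R^W_{ab}$ uniquely. Its left side always has period $2\pi$ in $\alpha_1$. By Eq. (2), it has period $\pi$ when $(a,b)=(1,0)$. Consequently

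$$
R^{W+1}_{ab}=R^W_{ab},\qquad R^{W+1/2}_{10}=R^W_{10}. \tag{7}
$$

The first of these relations combines the sum over $W$ and the average over $\alpha_1$ into a Gaussian integral over the whole real line:

$$
\bar Z_{ab}(\tau)=\frac{M_{ab}(\tau)}{\sqrt{2\pi\kappa\tau_2}\;|\eta_D(\tau)|^2},\qquad M_{ab}=\sum_{0\le W<1}R^W_{ab}. \tag{8}
$$

We define $M_{11}(\tau)=M_{10}(\tau+1)$. By Eq. (4), the first equality in Eq. (8) then holds for $(1,1)$ as well. The four functions $M_{ab}$ have the following properties.

**(i)** *They transform as in Eq. (4).* This holds because $\sqrt{\tau_2}\,|\eta_D|^2$ is modular invariant.

**(ii)** *$M_{00}$ and $M_{10}$ are sums of products of Virasoro characters with nonnegative integer coefficients. $M_{01}$ is obtained from $M_{00}$ by giving each state the sign $t=\pm1$.* This follows from their definition as traces.

**(iii)** *Every coefficient of $M_{10}$ is even.* Indeed, Eq. (7) gives $M_{10}=2\sum_{0\le W<1/2}R^W_{10}$.

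**(iv)** *If the spins are critical, the vacuum term has coefficient 1 in both $M_{00}$ and $M_{01}$.* A local operator with $Q=0$ and residual weights $(0,0)$ is a pure exponential of the boson, with some vorticity $W$. By Eq. (5), carrying it around an operator of charge $Q'$ produces the phase $e^{2\pi iWQ'}$. An operator with $Q'=1$ exists, and local operators have single-valued correlations, so $W$ is an integer. In the range $0\le W<1$ this leaves only the true vacuum, which is unique and has $t=1$.

Frustration enters only through property (iii). Once the spin waves are removed, every level of the domain wall sector is doubled.

## IV. Central Charge

We now prove Result I. Suppose that the spins are critical and that $c<2$, so that $0\le c'<1$.

If $c'=0$, only the trivial Virasoro representation is unitary. Properties (iv) and (i) then give $M_{01}=M_{10}=1$, which contradicts (iii).

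For $0<c'<1$ we use two classification theorems.

1. Unitarity requires $c'=1-6/(pp')$, where $p,p'\ge3$ are consecutive integers [20]. We take $p$ odd and $p'$ even. The allowed characters $\chi_i$ are linearly independent. They are labeled by $i=(r,s)$ with $1\le r\le(p-1)/2$ and $1\le s\le p'-1$, and the vacuum is $0=(1,1)$. Under $\tau\to-1/\tau$ they transform by a real symmetric matrix $S$ with [21]

$$
S_{0,(r,s)}=\sqrt{\frac8{pp'}}\,\sin\frac{\pi r}{p}\,\sin\frac{\pi s}{p'}>0. \tag{9}
$$

2. Every modular invariant $\sum_{ij}O_{ij}\chi_i\bar\chi_j$ with nonnegative integer coefficients and $O_{00}=1$ belongs to the ADE list [21]. All coefficients in this list are 0 or 1, with one exception. In the series $(A_{p-1},D_{p'/2+1})$ with $p'\equiv2\pmod4$, the terms $|\chi_{(r,p'/2)}|^2$ have coefficient 2.

For $X=\sum_{ij}X_{ij}\chi_i\bar\chi_j$, define

$$
d(X)=\sum_{ij}S_{0i}X_{ij}S_{0j}.
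$$

This is the vacuum coefficient of $X(-1/\tau)$. By Eq. (9), it is an increasing function of every $X_{ij}$.

Properties (i) and (iv) give $d(M_{00})=1$. By (i), the vacuum coefficient of $M_{10}$ equals $d(M_{01})$, and by (ii) this is at most $d(M_{00})=1$. It is also a nonnegative even integer, by (iii). Therefore

$$
d(M_{01})=0, \tag{10}
$$

and $M_{10}$ has no vacuum term.

Next form the combinations

$$
X=\tfrac12(M_{00}+M_{01}),\qquad Y=\tfrac12(M_{10}+M_{11}).
$$

The function $X$ counts the states with $t=+1$. It has nonnegative integer coefficients and vacuum coefficient 1, and Eq. (10) gives $d(X)=1/2$.

By (i), $M_{10}(\tau+2)=M_{10}(\tau)$, so every term of $M_{10}$ has integer or half-integer conformal spin. The function $Y$ retains precisely the terms of integer spin. Its coefficients are therefore nonnegative and even, and it has no vacuum term.

The sum $O=X+Y$ is modular invariant by (i), and its vacuum coefficient is 1. Hence $d(O)=1$, and

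$$
d(Y)=\tfrac12. \tag{11}
$$

In particular $Y\ne0$, so $O$ has a coefficient of at least 2. The second theorem then forces $p'\equiv2\pmod 4$ and

$$
Y=2\sum_{r\in I}\big|\chi_{(r,p'/2)}\big|^2
$$

for some set $I$ of labels. Equation (9) gives $d(Y)=(16/pp')\sum_{r\in I}\sin^2(\pi r/p)$, so Eq. (11) becomes

$$
\sum_{r\in I}\Big(2-e^{2\pi ir/p}-e^{-2\pi ir/p}\Big)=\frac{pp'}{8}. \tag{12}
$$

The left side is an algebraic integer. The right side is rational but not an integer, because $pp'\equiv2\pmod4$. A rational algebraic integer must be an integer, so Eq. (12) is impossible. This proves that

$$
c\ge2. \tag{13}
$$

The value $c=1.61(3)$ therefore cannot belong to a point at which the spins are critical. The same is true of $c=3/2$, and of the free boson combined with any other minimal model, such as the tricritical Ising model ($c=17/10$) or the three-state Potts model ($c=9/5$).

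The proof used the Hamiltonian only through Eq. (2). It therefore also covers the Villain interaction, unequal horizontal and vertical couplings (after rescaling one axis), and any further couplings invariant under the change of variables of Sec. II. No tuning of such couplings can produce the supersymmetric multicritical point of Ref. [8] with critical spins. Likewise, if the multicritical point conjectured in Ref. [10] is conformal and lies in this family, it has $c\ge2$.

The bound cannot be improved using Eq. (2) alone. Consider the quantum Josephson ladder at half a flux quantum per plaquette [22], with couplings of opposite sign on its two legs. Exchanging the legs and adding $\pi y$ to the phases on rung $y$ again yields Eq. (2), so Result I applies to the ladder. At zero rung coupling, two superfluid legs have $c=2$ and contain operators with $Q=1$.

## V. Finite-size Scaling Analysis

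To treat arbitrary $c$ we move away from the critical point. Put $\Delta K=K-K_c$ and $u=L^{1/\nu}\Delta K$. The usual scaling forms [3,23] for the domain wall free energy $\Delta F$ and for the largest correlation length $\xi_L$ of an even strip are

$$
\Delta F(K,L)=A(u),\qquad L/\xi_L=G(u). \tag{14}
$$

They express the following hypothesis.

**Assumption B.** The critical point is an ordinary one. It has exactly one relevant operator $\varepsilon$, other than the identity, that is invariant under all symmetries of Eq. (1). This operator is a scalar of dimension $2-1/\nu<2$. As $L\to\infty$ at fixed $u$, the levels of the strip are those of

$$
H(u)=\frac{2\pi}{L}\Big(L_0+\bar L_0-\frac c{12}\Big)+g\int_0^L\varepsilon(y)\,dy,\qquad g\propto\Delta K. \tag{15}
$$

Marginal couplings, such as the coefficient of $J\bar J$, change by amounts that vanish in this limit.

In the chirally ordered phase the two leading transfer matrix eigenvalues are asymptotically degenerate in modulus. In a disordered phase with a single diverging length, $\xi_L$ saturates at a value proportional to $|\Delta K|^{-\nu}$. A transition between these two phases thus requires

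$$
G(u)\to0\quad(u\to+\infty),\qquad G(u)\to\infty\quad(u\to-\infty). \tag{16}
$$

We show that Eq. (16) fails whenever a charged operator is critical, that is, whenever the currents $J$ and $\bar J$ are present.

Each lattice symmetry maps the conserved current to itself, up to a rotation or reflection of space and an overall sign. It therefore maps $W$ to $\pm W$ and commutes with $W^2$. It follows that the component of $\varepsilon$ in each eigenspace of $W^2$ is itself relevant and symmetric. By Assumption B only one component can be nonzero, so $\varepsilon$ has a definite value $W^2=w^2$. There are two cases.

*Case $w\ne0$.* The unitary operator $e^{i\pi W/w}$ commutes with $L_0$ and $\bar L_0$. The components of $\varepsilon$ have $W=\pm w$, so this operator sends $\varepsilon$ to $-\varepsilon$. Thus $H(u)$ and $H(-u)$ are unitarily equivalent, on even and on odd strips, and

$$
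G(u)=G(-u),\qquad A(u)=A(-u). \tag{17}
$$

This contradicts Eq. (16).

*Case $w=0$.* Both conformal weights of $\varepsilon$ are less than 1. Every current algebra descendant has at least one weight $\ge1$, so $\varepsilon$ is a primary field of the current algebra. It has $Q=W=0$, and therefore commutes with all modes $J_n$ and $\bar J_n$. For every $u$ we then have

$$
[H(u),J_{\mp1}]=\pm\frac{2\pi}{L}\,J_{\mp1}.
$$

Let $\Omega$ be a ground state of $H(u)$. Since $J_1$ lowers the energy, $J_1\Omega=0$. The commutator $[J_1,J_{-1}]$ is a positive constant, so $J_{-1}\Omega\ne0$. This state lies exactly $2\pi/L$ above the ground state, and hence

$$
G(u)\le2\pi\quad\text{for all }u. \tag{18}
$$

This also contradicts Eq. (16), and Result II is proved. The argument does not use Eq. (2), so it applies to the triangular lattice as well.

The data of Ref. [3] show a nonzero slope of $A(u)$ at $u=0$, which is incompatible with Eq. (17). If those data described an ordinary critical point with critical spins, the second case would hold, and undamped spin waves would persist throughout the high-temperature scaling region. Together with Eq. (13), this shows that the measured exponents and central charge cannot be the asymptotic values of a single transition. They fit the crossover interpretation of Ref. [10], where the spin correlation length at the chiral transition is found to be about 118, far larger than the strips.

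An ordinary chiral transition into the disordered phase must therefore be described by a theory of neutral operators alone. If its central charge is below 1, the familiar minimal model argument identifies it as the Ising theory, with $\nu=1$ and $\eta=1/4$. We have not derived this last condition. The evidence for it remains numerical [10].

## VI. Conclusion

We have shown that full frustration doubles every level of the chiral domain wall sector once the spin waves are removed, and that no minimal model can accommodate this doubling. Given conformal invariance, a continuous transition of the square lattice fully frustrated XY model at which the spins are critical must have $c\ge2$. Given ordinary one-parameter scaling as well, there is no single continuous transition at any value of $c$. Neither conclusion needs a reduction to the XY-Ising model or an assumption about the geometry of chiral domains.

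These arguments do not exclude a first-order transition, or a critical point that violates Assumption A. They also leave open a transition that has both $c\ge2$ and nonstandard scaling, for example a marginal thermal operator or a second diverging length. A second length does occur in an unfrustrated generalized XY model, where dangerously irrelevant vortices allow a direct Ising transition out of the superfluid [24]. That transition combines an Ising theory with one boson, so Eq. (13) forbids it in the frustrated model.
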